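# The hypocoercivity index of an arbitrary contraction semigroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achleitner, Arnold and Carlen proved that an accretive matrix of hypocoercivity index $m$ satisfies $\|e^{-tB}\|=1-ct^{2m+1}+O(t^{2m+2})$, with an explicit $c$. The leading term was later obtained for bounded operators and for certain direct sums. We define an index for the generator of every contraction semigroup on a Hilbert space, and prove that it always determines the short-time exponent. It agrees with the usual index for bounded operators, but need not be an integer. We also extend the formula for the constant to classes of unbounded generators and to all singular values. For kinetic Fokker–Planck and BGK equations with a general potential this gives $\|e^{-tB}\|=1-\gamma\nu_1t^3/12+o(t^3)$, where $\nu_1$ is the spectral gap of the overdamped dynamics.

## 1. Previous results

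Let $P(t)=e^{-tB}$ be a strongly continuous contraction semigroup on a complex Hilbert space $H\ne\{0\}$. The form $\operatorname{Re}\langle Bx,x\rangle$ is nonnegative on $D(B)$. Taking a quotient and completing gives a linear map $C$ from $D(B)$ into a Hilbert space with
$$\|Cx\|^2=\operatorname{Re}\langle Bx,x\rangle .$$
This map is continuous in the graph norm. For bounded $B$ one can take $C=\sqrt{(B+B^*)/2}$.

For bounded $B$, the hypocoercivity index $m_{HC}$ is the least $m$ such that, for some $c>0$,
$$\sum_{j=0}^m\|CB^jx\|^2\ge c\|x\|^2\quad\text{for all }x. \tag{1}$$
If $m=m_{HC}$ is finite, then
$$\|P(t)\|=1-c_m\kappa\,t^{2m+1}+o(t^{2m+1}), \tag{2}$$
where
$$c_m=\frac1{(2m+1)!\binom{2m}m},\qquad \kappa=\lim_{\eta\to0}\inf\{\|CB^mx\|^2:\|x\|=1,\ \|CB^jx\|\le\eta\text{ for }j<m\}.$$
For matrices, with remainder $O(t^{2m+2})$, this is the main theorem of Achleitner, Arnold and Carlen [1]. It is related to Seidman's theorem on fast controls [16]. For bounded operators it is due to Achleitner, Arnold, Mehrmann and Nigsch [2]; a shorter proof is in [4].

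For unbounded generators, the results I know require special structure.

- For direct sums $\bigoplus_\eta(R-\eta J)$ with fixed bounded $R,J$, the order $t^{2m+1}$ was obtained in [2, 3] for $m=1$ and in [14] for all $m$.
- Roschkowski and Gernandt [15] recently transferred expansions from the lowest mode to such a sum, allowing unbounded $R,J$. They also proved that comparable dissipations give the same order. These transfer principles do not use an index.
- Exact norms are known for Fokker–Planck equations with zero or quadratic potential, or with linear drift [5, 9].
- For Langevin-type equations with general potentials, regularization estimates and $\Gamma$-calculus give bounds without the sharp constant [11, 13].

Two examples show that (1) and (2) cannot be carried over unchanged.

**Example A.** On $\ell^2$, the operator $B=\operatorname{diag}(in+n^{-2})$ satisfies $\|CBx\|\ge\|x\|$. So (1) holds with $m=1$, yet $\|P(t)\|=1$ for all $t$.

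**Example B.** On $L^2(\mathbb R)$, let $B=\partial_y+|y|^{2\mu}$ with real $\mu\ge0$. Then $P(t)f(y)=\exp(-\int_{y-t}^y|r|^{2\mu}dr)f(y-t)$, so
$$\|P(t)\|=\exp\Big(-\frac{t^{2\mu+1}}{4^\mu(2\mu+1)}\Big).$$
Every real exponent $\ge1$ therefore occurs.

## 2. New results

Put $B_\omega=B-i\omega$ for $\omega\in\mathbb R$, and $\|x\|_j=\|(1+B)^jx\|$ for $j\in\mathbb Z$. The space $\mathcal D=\bigcap_nD(B^n)$ is invariant under $P(t)$ and is a core for every $B^n$. We use $\inf\emptyset=\infty$ and $\log0=-\infty$.

### The exponent

Let $N\ge1$ and $\rho>0$. An *$(N,\rho)$-quasimode* is a pair $(x,\omega)\in\mathcal D\times\mathbb R$ with
$$\|x\|=1,\qquad\|B_\omega^jx\|\le\rho^j\quad(1\le j\le N).$$
For such a pair, consider the weighted Kalman sum
$$E(x,\omega)=\sum_{j=0}^{N-1}\rho^{-2j}\|CB_\omega^jx\|^2 .$$
Let $h_N(\rho)$ be the infimum of $E$ over all $(N,\rho)$-quasimodes. It is nonincreasing in $\rho$, and finite for large $\rho$.

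**Definition.** The upper and lower hypocoercivity indices of $B$ are
$$\overline m=\inf_N\limsup_{\rho\to\infty}\frac{-\log h_N(\rho)}{2\log\rho},\qquad \underline m=\inf_N\liminf_{\rho\to\infty}\frac{-\log h_N(\rho)}{2\log\rho}.$$

They lie in $[0,\infty]$. Like (1), they are defined from the generator alone.

**Theorem 1.** Let $P(t)$ be any contraction semigroup on $H$, and let $\delta(t)=\frac12(1-\|P(t)\|^2)$.

(a) There are constants $A_N$, depending only on $N$, such that for all $t>0$ and $0<\rho\le1/t$,
$$\min\Big\{\frac14,\ \frac t{25}h_N\Big(\frac{A_N}t\Big)\Big\}\le\delta(t)\le6t\,h_N(\rho)+(\rho t)^{2N}.$$

(b) We have
$$\limsup_{t\to0}\frac{\log(1-\|P(t)\|)}{\log t}=2\overline m+1,\qquad \liminf_{t\to0}\frac{\log(1-\|P(t)\|)}{\log t}=2\underline m+1 .$$

(c) If $B$ is bounded, then $\underline m=\overline m=m_{HC}$.

Thus a short-time bound $\|P(t)\|\le1-ct^a$ holds for some $a,c>0$ if and only if $\overline m<\infty$. Moreover, $\|P(t)\|=1-t^{2\mu+1+o(1)}$ if and only if $\underline m=\overline m=\mu$. Example B has index $\mu$.

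### The constant

For a nonnegative quadratic form $q$ on a subspace of $H$, let
$$\lambda_k(q)=\inf_{\dim X=k}\ \max_{x\in X,\,\|x\|=1}q(x),$$
where $X$ ranges over subspaces of the domain of $q$. The singular values of $P(t)$ are
$$s_k(t)=\sup_{\dim X=k}\ \min_{x\in X,\,\|x\|=1}\|P(t)x\| .$$
In particular $s_1(t)=\|P(t)\|$. No compactness is assumed.

Fix an integer $m\ge0$. On $D(B^{m+1})$ define
$$q_{M,\varepsilon}(x)=\|CB^mx\|^2+M\sum_{j<m}\|CB^jx\|^2+\varepsilon\|x\|_{m+1}^2,$$
and put
$$\kappa_k^-=\sup_{M>0}\lambda_k(q_{M,0}),\qquad \kappa_k^+=\inf_{\varepsilon>0}\sup_{M>0}\lambda_k(q_{M,\varepsilon}).$$
The number $\kappa_1^-$ is the constant $\kappa$ of (2), written in penalized form. If $\mathcal N_m=\{x\in D(B^{m+1}):CB^jx=0\text{ for }j<m\}$, then
$$\kappa_k^-\le\kappa_k^+\le\lambda_k\big(\|CB^m\cdot\|^2\text{ on }\mathcal N_m\big). \tag{3}$$

The next condition says that high frequencies are not responsible for decay as slow as $t^{2m+1}$.

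**(HF$_m$)** There is an $N$ such that, for every $\Lambda>0$, as $\rho\to\infty$,
$$\rho^{2m}\inf\{E(x,\omega):(x,\omega)\text{ is an }(N,\rho)\text{-quasimode},\ \|x\|_{-1}\le\Lambda/\rho\}\to\infty .$$

**Theorem 2.** Let $1\le k\le\dim H$.

(a) For every contraction semigroup, $\displaystyle\limsup_{t\to0}\frac{1-s_k(t)}{t^{2m+1}}\le c_m\kappa_k^+$.

(b) If (HF$_m$) holds, then $\displaystyle\liminf_{t\to0}\frac{1-s_k(t)}{t^{2m+1}}\ge c_m\kappa_k^-$.

(c) Let $m\ge1$, and suppose that the following negative-norm version of (1) holds for some $K$:
$$\|x\|^2\le K\sum_{j=0}^m\|CB^jx\|\,\|x\|_{-j}\qquad(x\in\mathcal D). \tag{4}$$
Then (HF$_m$) holds and $\kappa_1^->0$.

Hence, if (HF$_m$) holds and $\kappa_k^-=\kappa_k^+=\kappa_k<\infty$, then
$$s_k(t)=1-c_m\kappa_kt^{2m+1}+o(t^{2m+1}).$$

For bounded $B$, the set in (HF$_m$) is empty for large $\rho$, and $\kappa_k^-=\kappa_k^+$ because $\|x\|_{m+1}\le K\|x\|$. So Theorem 2 contains (2) and extends it to all singular values. Example A shows that (b) is false without its hypothesis. I do not claim that $\kappa_k^-=\kappa_k^+$ for every generator. Section 5 proves it for classes of unbounded ones.

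### Kinetic equations

Let $V\in C^\infty(\mathbb R^d)$, with $e^{-V}$ a probability density and $\nabla^2V$ bounded below. In $L^2(e^{-V})$ put
$$\mathcal D_0=\Big\{u-\int ue^{-V}:u\in C_c^\infty\Big\},\qquad \nu_k=\lambda_k\Big(\int|\nabla u|^2e^{-V}\text{ on }\mathcal D_0\Big).$$
Assume the Poincaré inequality $\nu_1>0$. The semigroups below act on the mean-zero functions in $L^2$ of their invariant measure, which is the product of $e^{-V}$ and standard Gaussians.

**Theorem 3.** Let $\gamma>0$ and $T=v\cdot\nabla_y-\nabla V(y)\cdot\nabla_v$. Let $\Pi$ be the Gaussian average in $v$.

(a) For the Fokker–Planck operator $B=T+\gamma(-\Delta_v+v\cdot\nabla_v)$, and for the BGK operator $B=T+\gamma(1-\Pi)$,
$$s_k(t)=1-\frac{\gamma\nu_k}{12}t^3+o(t^3)\qquad\text{for every }k.$$

(b) In the BGK case, let $\gamma=\gamma(y)$ be measurable and bounded between positive constants, and assume $\nu_k\to\infty$. Then (a) holds with $\gamma\nu_k$ replaced by $\lambda_k(\int\gamma|\nabla u|^2e^{-V}\text{ on }\mathcal D_0)$.

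(c) Suppose all derivatives of $V$ of order at least two are bounded. Let $m\ge1$ and $U=V(z_0)+\frac12\sum_{j=1}^m|z_j|^2$ on $(\mathbb R^d)^{m+1}$. Consider the higher-order Langevin operator
$$-B=\sum_{j=1}^m\big(\nabla_jU\cdot\nabla_{j-1}-\nabla_{j-1}U\cdot\nabla_j\big)+\gamma(\Delta_m-z_m\cdot\nabla_m),$$
where $\nabla_j=\nabla_{z_j}$. Then $s_k(t)=1-c_m\gamma\nu_kt^{2m+1}+o(t^{2m+1})$ for every $k$.

## 3. Proof of Theorem 1

From now on, $K$ denotes constants that may change from line to line. For $x\in\mathcal D$ the energy identity reads
$$g_t(x):=\tfrac12\big(\|x\|^2-\|P(t)x\|^2\big)=\int_0^t\|CP(s)x\|^2ds. \tag{5}$$
Thus $\delta(t)$ is the infimum of $g_t$ over unit vectors in $\mathcal D$.

By (5), the $N$-th derivative of $s\mapsto Ce^{-sB_\omega}x$ has squared $L^2(0,\infty)$ norm at most $\frac12\|B_\omega^Nx\|^2$. Taylor's formula and Cauchy–Schwarz give
$$Ce^{-sB_\omega}x=\sum_{j<N}\frac{(-s)^j}{j!}CB_\omega^jx+r(s),\qquad \|r(s)\|^2\le\tfrac12s^{2N-1}\|B_\omega^Nx\|^2. \tag{6}$$

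The next lemma turns a slowly decaying orbit into a quasimode. Taking the Fourier transform of an orbit cut off in time is an idea from the resolvent approach to observability of Burq–Zworski [7] and Miller [12].

**Lemma 4.** For each $N$ there is an $A_N$ with the following property. Let $t>0$, $\rho=A_N/t$, and let $x\in\mathcal D$ satisfy $\|x\|=1$ and $g_t(x)\le\frac14$. Then there is an $(N,\rho)$-quasimode $(y,\omega)$ with
$$E(y,\omega)\le25g_t(x)/t,\qquad\|y\|_{-1}\le3\|x\|_{-1}.$$

*Proof.* Fix a real $\psi\in C_c^\infty(0,1)$ with $\int\psi^2=1$ and $|\psi|\le2$. Choose $A_N$ so that $|\psi^{(j)}|\le(A_N/4)^j$ for $1\le j\le N$. Define
$$y_\omega=(2\pi t)^{-1/2}\int_0^t\psi(s/t)e^{i\omega s}P(s)x\,ds\in\mathcal D .$$
Integration by parts shows that $\rho^{-j}B_\omega^jy_\omega$ is the same integral with $\psi$ replaced by $A_N^{-j}\psi^{(j)}$. On $[0,t]$ we have $\frac12\le\|P(s)x\|^2\le1$. Plancherel's theorem therefore gives $\int\|y_\omega\|^2d\omega\ge\frac12$, and
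$$\int\sum_{j=1}^N\rho^{-2j}\|B_\omega^jy_\omega\|^2d\omega\le\sum_{j\ge1}16^{-j}=\frac1{15},$$
$$\int\sum_{j=0}^{N-1}\rho^{-2j}\|CB_\omega^jy_\omega\|^2d\omega\le\frac{5g_t(x)}t,\qquad \int\|y_\omega\|_{-1}^2d\omega\le\|x\|_{-1}^2 .$$

Consider the sets on which these three integrands exceed, respectively,
$$\|y_\omega\|^2,\qquad\frac{25g_t(x)}t\|y_\omega\|^2,\qquad9\|x\|_{-1}^2\|y_\omega\|^2 .$$
For the measure $\|y_\omega\|^2d\omega$ their masses are at most $\frac1{15}$, $\frac15$ and $\frac19$. (The second set is null if $g_t(x)=0$.) The sum is less than $\frac12$. So some $\omega$ with $y_\omega\ne0$ lies in none of the sets, and $y=y_\omega/\|y_\omega\|$ has the required properties. ∎

**Proof of (a).** The lower bound follows at once from Lemma 4. For the upper bound, let $(x,\omega)$ be an $(N,\rho)$-quasimode with $\rho t\le1$. For $s\le t$, the sum in (6) has squared norm at most $E(x,\omega)\sum_j(j!)^{-2}\le3E(x,\omega)$. Hence $g_t(x)\le6tE(x,\omega)+(\rho t)^{2N}$.

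**Proof of (b).** Since $\delta\le1-\|P\|\le2\delta$, we may work with $\delta$. Let $a$ be the upper limit of $\log\delta(t)/\log t$. Let $b_N$ be the upper limit of $-\log h_N(\rho)/\log\rho$, and let $b=\inf_Nb_N\ge0$. The lower bound in (a) gives $a\le1+b_N$ for every $N$, so $a\le1+b$.

Conversely, let $-1<\beta<b$ and fix $N$. Along a sequence $\rho\to\infty$ we have $h_N(\rho)\le\rho^{-\beta}$. Put $t=\rho^{-(2N+\beta)/(2N-1)}$. Then $\rho t\le1$ and $t\rho^{-\beta}=(\rho t)^{2N}$, so (a) gives
$$\delta(t)\le7\,t^{\,1+\beta(2N-1)/(2N+\beta)} .$$
Thus $a\ge1+\beta(2N-1)/(2N+\beta)$. Letting $N\to\infty$ and then $\beta\to b$ gives $a\ge1+b$.

The proof for lower limits is the same. In that case $h_N(\rho)\le\rho^{-\beta}$ holds for all large $\rho$, so the bound on $\delta(t)$ holds for all small $t$.

**Proof of (c).** For any generator and any $(N,\rho)$-quasimode, expanding $B^j=(B_\omega+i\omega)^j$ gives
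$$\|CB^jx\|\le(|\omega|+\rho)^jE(x,\omega)^{1/2}\qquad(j<N). \tag{7}$$

Let $B$ be bounded and $\rho\ge\max(1,\|B\|)$. Every quasimode then has $|\omega|\le2\rho$. If (1) holds, (7) yields $h_{m+1}(\rho)\ge c'\rho^{-2m}$ with $c'>0$, so $\overline m\le m$.

Suppose (1) fails with $m-1$ in place of $m$. Every unit vector $x$ gives a quasimode $(x,0)$, and $\sum_{j<m}\|CB^jx\|^2$ can be made arbitrarily small. Hence $h_N(\rho)\le K_N\rho^{-2m}$ for every $N$, so $\underline m\ge m$. These two implications prove (c), including the case $m_{HC}=\infty$. ∎

## 4. Proof of Theorem 2

We have $\lambda_k(g_t)=\frac12(1-s_k(t)^2)$. Therefore $\lambda_k(g_t)/t^{2m+1}$ and $(1-s_k(t))/t^{2m+1}$ have the same upper and lower limits. By density, the min–max values of $g_t$ and $q_{M,\varepsilon}$ can be computed on $\mathcal D$.

We repeatedly use the following observation. Let $\dim X=k$, and let $L$ be linear with $\|Lx\|\ge\theta>0$ and $q(Lx)\le\ell$ for all unit $x\in X$. Then $\lambda_k(q)\le\ell/\theta^2$.

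Put
$$\phi(\sigma)=\frac{(2m+1)!}{(m!)^2}\sigma^m(1-\sigma)^m .$$
Then $\int_0^1\phi=1$, the derivatives of order less than $m$ vanish at $0$ and $1$, and $\phi^{(2m)}=(-1)^m/c_m$. Integrating by parts $m$ times gives
$$\int_0^1|\phi^{(m)}|^2=1/c_m. \tag{8}$$
The function $\phi^{(m)}$ is a multiple of a shifted Legendre polynomial. It plays the role of the Hilbert matrix minimizer in [4].

**Proof of (a).** As in [1], we correct the test vectors in a $t$-dependent way. Assume $\kappa_k^+<\infty$ and fix $\ell>\kappa_k^+$. Choose $\varepsilon>0$ with $\sup_M\lambda_k(q_{M,\varepsilon})<\ell$.

For $0<t<1$, take $M=t^{-2m-1}$ and a $k$-dimensional $X_t\subset\mathcal D$ on whose unit sphere $q_{M,\varepsilon}\le\ell$. Uniformly for unit $x\in X_t$,
$$\|CB^mx\|^2\le\ell,\qquad\|CB^jx\|=O(t^{m+1/2})\ \ (j<m),\qquad\|B^jx\|=O(1)\ \ (j\le m+1).$$
By (6) with $\omega=0$ and $N=m+1$,
$$CP(s)x=\frac{(-s)^m}{m!}CB^mx+O(t^{m+1/2})\qquad(0\le s\le(m+1)t).$$

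Let $p=(-1)^mc_m\phi^{(m)}$, so that $p^{(m)}=1$ and $\int_0^1p^2=c_m$. The polynomials $(\sigma+l)^m$, $0\le l\le m$, form a basis of the polynomials of degree at most $m$. So we can write
$$p(\sigma)=\sum_{l=0}^ma_l\frac{(\sigma+l)^m}{m!},\qquad\text{and necessarily}\quad\sum_la_l=1 .$$
Set $z=\sum_la_lP(lt)x$. Then $\|z-x\|=O(t)$, and for $0\le\sigma\le1$,
$$CP(t\sigma)z=(-t)^mp(\sigma)CB^mx+O(t^{m+1/2}).$$
Thus $g_t(z)\le(c_m\ell+o(1))t^{2m+1}$. Since $x\mapsto z$ is linear, the same bound holds for $\lambda_k(g_t)$. Let $\ell\downarrow\kappa_k^+$.

**Proof of (b).** Let $\ell$ be any finite number larger than $\liminf t^{-2m-1}\lambda_k(g_t)$. Along a sequence $t\to0$ there are $k$-dimensional spaces $X_t\subset\mathcal D$ with
$$g_t(x)\le\ell t^{2m+1}\qquad(x\in X_t,\ \|x\|=1).$$

*Step 1: these orbits do not oscillate.* We claim that
$$\sup\{\|P(s)x-x\|:0\le s\le t,\ x\in X_t,\ \|x\|=1\}\to0 . \tag{9}$$
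Since $\|P(2s)x-x\|\le2\|P(s)x-x\|$, it suffices to consider $s\le t/2$. Suppose that along a subsequence some $w=P(s)x-x$ satisfies $\|w\|\ge\eta>0$. We have
$$g_{t/2}(w)\le4g_t(x)\le4\ell t^{2m+1},\qquad \|w\|_{-1}\le s\|B(1+B)^{-1}x\|\le t .$$

Take $N$ from (HF$_m$) and apply Lemma 4 to $w/\|w\|$ at time $t/2$. With $\rho=2A_N/t$, we obtain $(N,\rho)$-quasimodes with
$$\|y\|_{-1}\le\frac{6A_N}{\eta\rho},\qquad E(y,\omega)\le\frac{200\,\ell}{\eta^2}t^{2m}=O(\rho^{-2m}).$$
This contradicts (HF$_m$) and proves (9).

*Step 2: averaging.* For unit $x\in X_t$ put $u=\int_0^1\phi(\sigma)P(t\sigma)x\,d\sigma$. By (9), $\|u-x\|\to0$ uniformly. For $j\le m$, integration by parts has no boundary terms and gives
$$CB^ju=t^{-j}\int_0^1\phi^{(j)}(\sigma)\,CP(t\sigma)x\,d\sigma .$$
By Cauchy–Schwarz, $\|CB^ju\|^2\le\ell\,t^{2(m-j)}\int_0^1|\phi^{(j)}|^2$. For fixed $M$, (8) now gives $q_{M,0}(u)\le\ell/c_m+o(1)$.

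The map $x\mapsto u$ is linear, so $\lambda_k(q_{M,0})\le\ell/c_m$ for every $M$. Hence $c_m\kappa_k^-\le\ell$, which proves (b).

**Proof of (c).** Since $\|x\|_{-j}\le\|x\|$, (4) implies (1) on $\mathcal D$. Hence $\kappa_1^->0$.

Take $N=m+1$ and fix $\Lambda$. Let $(x,\omega)$ be an $(N,\rho)$-quasimode with $\rho\ge1$ and $\|x\|_{-1}\le\Lambda/\rho$. The contraction $Z=(1+B)^{-1}$ satisfies $(1+i\omega)Z=1-B_\omega Z$. Taking powers of this identity gives
$$|\omega|^j\|x\|_{-j}\le(2\rho)^j\ \ (j<m),\qquad |\omega|^m\|x\|_{-m}\le2^m\rho^{m-1}+\|B_\omega^mZx\| .$$

For $z\in\mathcal D$, the vector $\tau^{-m}(1-e^{-\tau B_\omega})^mz$ is an average of $e^{-sB_\omega}B_\omega^mz$ over $0\le s\le m\tau$. Therefore
$$\|B_\omega^mz\|\le(2/\tau)^m\|z\|+m\tau\|B_\omega^{m+1}z\| .$$
With $z=Zx$ and $\tau=\eta/\rho$ this becomes
$$\rho^{-m}\|B_\omega^mZx\|\le(2/\eta)^m\Lambda/\rho+m\eta .$$
As $\eta>0$ is arbitrary, $\|B_\omega^mZx\|=o(\rho^m)$, uniformly over these quasimodes. Also $\rho^m\|x\|_{-m}\le\Lambda\rho^{m-1}$.

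It follows that $(|\omega|+\rho)^j\|x\|_{-j}=o(\rho^m)$ for every $j\le m$. By (4) and (7), $1\le o(\rho^m)E(x,\omega)^{1/2}$. This is (HF$_m$). ∎

## 5. Two classes of unbounded generators

### Direct sums

The blocks in the next result need not be rescalings of one pair of operators. For example, they can be the nonzero Fourier modes of a damped symmetric hyperbolic system on a torus that satisfies the Kalman condition in every direction.

**Proposition 5.** Let $m\ge1$ and $B=\bigoplus_\xi(r_\xi J_\xi+C_\xi^2)$. Assume that $r_\xi\ge1$, that $J_\xi=-J_\xi^*$ and $C_\xi\ge0$ are uniformly bounded, and that $\sum_{j\le m}\|C_\xi J_\xi^jx\|\ge c\|x\|$ with $c>0$ independent of $\xi$. Then (4) holds and $\kappa_k^-=\kappa_k^+$.

*Proof.* Work in one block, where $J=B/r-C^2/r$ and $\|B/r\|\le K$. Expand $CJ^j$ and split each word at its rightmost $C$. Each word is then a uniformly bounded operator times $C(B/r)^l$ for some $l\le j$. Hence
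$$\|x_\xi\|\le K\sum_{l\le m}r_\xi^{-l}\|CB^lx_\xi\| .$$
Also $r_\xi^{-l}\|x_\xi\|\le K\|x_\xi\|_{-l}$. Multiplying the display by $\|x_\xi\|$, summing over $\xi$ and using Cauchy–Schwarz gives (4).

Let $x^L$ be the part of $x$ in the blocks with $r_\xi\le L$. Then $q_{M,0}(x^L)\le q_{M,0}(x)$ and $\|x^L\|_{m+1}\le K_L\|x\|$. The display gives
$$\|x-x^L\|^2\le K(M^{-1}+L^{-2m})\,q_{M,0}(x).$$
For finite $\ell>\kappa_k^-$ and large $M,L$ we obtain
$$\lambda_k(q_{M,\varepsilon})\le\frac{\ell+\varepsilon K_L^2}{1-K\ell(M^{-1}+L^{-2m})}.$$
Let $M\to\infty$, then $\varepsilon\to0$, then $L\to\infty$. This gives $\kappa_k^+\le\ell$. ∎

### The Dolbeault–Mouhot–Schmeiser class

Let $\Pi$ be an orthogonal projection, $\Pi^\perp=1-\Pi$, and let $S$ be a closed, densely defined operator from $\Pi H$ to $\Pi^\perp H$. Let $\mathcal D_0\subset D(B^2)\cap D(B^{*2})$ be a core of $S^*S$ on which $B=S=-B^*$. Assume that there are $\gamma,c,K>0$ such that, for $x\in D(B)$ and $u\in\mathcal D_0$,
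$$\|Cx\|^2\ge\gamma\|\Pi^\perp x\|^2,\qquad\|Su\|\ge c\|u\|,\qquad\|B^*Su\|\le K\|S^*Su\| . \tag{10}$$
These are the hypotheses of microscopic coercivity, macroscopic coercivity and bounded auxiliary operators from [8], the last in adjoint form. The operator $G$ below is a variant of the auxiliary operator of [8].

Put $\nu_k=\lambda_k(\|S\cdot\|^2)$ and $\tilde\nu_k=\lambda_k(\|CS\cdot\|^2)$, both on $\mathcal D_0$.

**Proposition 6.** Let $m=1$ and $k\le\dim\Pi H$. Under (10), condition (4) holds and
$$\gamma\nu_k\le\kappa_k^-\le\kappa_k^+\le\tilde\nu_k .$$
In particular, $1-s_k(t)$ has exact order $t^3$. Moreover $s_k(t)=1-\tilde\nu_kt^3/12+o(t^3)$ in each of the following cases:

1. $\|CSu\|^2=\gamma\|Su\|^2$ on $\mathcal D_0$.
2. $C$ is bounded, $S^*S$ has compact resolvent, and $D(B^*)\cap\Pi^\perp H$ is dense in $\Pi^\perp H$.

*Proof.* The space $\mathcal D_0$ is also a core of $S$. By closedness, $B=S=-B^*$ on $D(S)$, and $S$ has closed range. Let $G$ be the orthogonal projection onto that range, followed by $S^{-1}$. Then $G=G\Pi^\perp$ is bounded, $GS=1$, and $SG$ is an orthogonal projection.

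For $x\in D(B)$ and $u\in\mathcal D_0$,
$$|\langle GBx,S^*Su\rangle|=|\langle Bx,Su\rangle|\le K\|x\|\,\|S^*Su\| .$$
Since $S^*S\mathcal D_0$ is dense in $\Pi H$, the operator $GB$ extends boundedly to $H$. The extension is the identity on $\Pi H$. Consequently
$$\|x-GBx\|\le K\|\Pi^\perp x\|\le K\gamma^{-1/2}\|Cx\| . \tag{11}$$
Also $(1+B^*)G=G-SG$ is bounded, so $\|G^*x\|\le K\|x\|_{-1}$. Now (4) follows from (10), (11) and
$$\|x\|^2=\langle x-GBx,x\rangle+\langle\Pi^\perp Bx,G^*x\rangle .$$

Suppose $q_{M,0}\le\ell$ on the unit sphere of a $k$-dimensional space. For unit $x$ in that space, $u=GBx\in D(S)$ satisfies
$$\|u-x\|\le K\sqrt{\ell/M},\qquad\gamma\|Su\|^2\le\gamma\|\Pi^\perp Bx\|^2\le\ell . \tag{12}$$
Letting $M\to\infty$ gives $\gamma\nu_k\le\kappa_k^-$. On $\mathcal D_0$ we have $\|Cu\|^2=\operatorname{Re}\langle Su,u\rangle=0$, so (3) gives $\kappa_k^+\le\tilde\nu_k$. As $c_1=1/12$, Theorem 2 proves everything except case 2.

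In case 2, extend $C$ to $H$; then $C\Pi=0$. Fix $\ell>\kappa_k^-$. For each $n$, choose an orthonormal basis $x_{n,1},\dots,x_{n,k}$ of a space on whose unit sphere $q_{n,0}\le\ell$. By (12) and compactness, along a subsequence $x_{n,i}\to u_i\in D(S)$, and the $u_i$ are orthonormal.

The vectors $\Pi^\perp Bx_{n,i}$ are bounded. Testing against $D(B^*)\cap\Pi^\perp H$ shows that they converge weakly to $Su_i$. Hence $CBx_{n,i}\rightharpoonup CSu_i$, and $\|CSu\|^2\le\ell\|u\|^2$ on the span of the $u_i$. Since $C$ is bounded and $\mathcal D_0$ is a core of $S$, this gives $\tilde\nu_k\le\ell$. So $\kappa_k^-=\kappa_k^+=\tilde\nu_k$. ∎

## 6. Proof of Theorem 3

**Parts (a) and (b).** We use three standard facts about domains, on the full $L^2$ spaces.

- For smooth $V$, the operator $-\Delta+\nabla V\cdot\nabla$ is essentially self-adjoint on $C_c^\infty\subset L^2(e^{-V})$ [6, §3.2].
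- For smooth $V$, the closure from $C_c^\infty$ of the kinetic Fokker–Planck operator is maximal accretive [10, §5.2]. The same holds for its formal adjoint, by $v\mapsto-v$.
- $T$ is essentially skew-adjoint on $C_c^\infty$, because its flow is complete and preserves the measure. Completeness follows from energy conservation and $V\ge-K(1+|y|^2)$.

Thus in each case $D(B)$ and $D(B^*)$ are the maximal, distributional domains. Both operators annihilate constants, so they restrict to mean-zero functions.

Take $Su=v\cdot\nabla u$, with $\mathcal D_0$ as in Section 2. Then $S^*S=-\Delta+\nabla V\cdot\nabla$, and the domain hypotheses of Proposition 6 hold. The first inequality in (10) is the Gaussian Poincaré inequality in the Fokker–Planck case. For BGK it is immediate, with constant $\inf\gamma$. The second inequality is $\nu_1>0$.

For the third, compute
$$B^*Su=S^*Su-\big(v\cdot(\nabla^2u)v-\Delta u\big)+\gamma Su .$$
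The bracket has squared norm $2\|\nabla^2u\|^2$. Bochner's identity reads
$$\|\nabla^2u\|^2=\|S^*Su\|^2-\int\langle\nabla^2V\,\nabla u,\nabla u\rangle e^{-V}.$$
Since $\nabla^2V$ is bounded below and $\|\nabla u\|\le\nu_1^{-1/2}\|S^*Su\|$, the third inequality follows.

Finally, parity in $v$ gives
$$\|CSu\|^2=\operatorname{Re}\langle B^*Su,Su\rangle=\int\gamma|\nabla u|^2e^{-V}.$$
Part (a) is now case 1 of Proposition 6. Part (b) is case 2, since $\Pi^\perp C_c^\infty\subset D(B^*)$.

**Part (c), upper bound.** Here $\|Cf\|^2=\gamma\|\nabla_mf\|^2$. For $u=u(z_0)\in\mathcal D_0$ and $1\le j\le m$, induction gives
$$(-B)^ju=z_j\cdot\nabla u+(\text{a function of }z_0,\dots,z_{j-1}).$$
These functions are smooth, compactly supported in $z_0$ and polynomial in the other variables, so they lie in $D(B)$. Thus $u\in\mathcal N_m$ and $\|CB^mu\|^2=\gamma\|\nabla u\|^2$. By (3) and Theorem 2(a),
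$$\limsup_{t\to0}t^{-2m-1}(1-s_k(t))\le c_m\gamma\nu_k .$$

**Part (c), lower bound.** We argue directly, with a time-dependent functional of the type introduced by Hérau [11]. Its coefficients are chosen to give the exact constant.

The underlying diffusion has additive noise, and its drift has bounded derivatives of every positive order. Differentiating its flow shows that $P(s)$ preserves $C_b^\infty$, with bounds locally uniform in $s$. The invariant measure has all moments, by the Poincaré inequality. This justifies the calculations below for $f\in C_b^\infty$.

The gradient $w=\nabla P(s)f=(w_0,\dots,w_m)$ satisfies $\partial_sw=-Bw+Jw+Ww$. Here $B$ acts componentwise and
$$(J\xi)_j=\xi_{j-1},\qquad(W\xi)_j=-(\nabla_j^2U)\,\xi_{j+1}-\gamma\,\mathbf 1_{j=m}\,\xi_m,\qquad\xi_{-1}=\xi_{m+1}=0 .$$
Define the Hermitian form
$$Q_s(\xi)=\int_0^s|(e^{-rJ}\xi)_m|^2dr=\int_0^s\Big|\sum_{j=0}^m\frac{(-r)^{m-j}}{(m-j)!}\xi_j\Big|^2dr .$$
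It has three properties.

1. $\partial_sQ_s(\xi)+2\operatorname{Re}Q_s(J\xi,\xi)=|\xi_m|^2$, by the fundamental theorem of calculus.
2. By scaling, $Q_s(\xi)$ is comparable to $\sum_js^{2(m-j)+1}|\xi_j|^2$, with constants depending only on $m$. Hence $Q_s(W\xi)\le KQ_s(\xi)$ for $s\le1$.
3. $Q_s(\xi)\ge c_ms^{2m+1}|\xi_0|^2$. This follows from (8), Cauchy–Schwarz and $\int_0^1\phi^{(m)}(\sigma)(e^{-s\sigma J}\xi)_m\,d\sigma=s^m\xi_0$.

Let $\Phi(s)$ be the integral of $Q_s(w(s))$ against the invariant measure. The coefficients of $Q_s$ do not depend on $z$, and $B$ is accretive, so the term $-Bw$ contributes a nonpositive amount to $\Phi'$. Properties 1 and 2 give $\Phi'\le\|w_m\|^2+K\Phi$. Since $\Phi(0)=0$, Gronwall's inequality and (5) yield
$$\gamma\Phi(t)\le e^{Kt}g_t(f)\qquad(t\le1).$$

Let $u(z_0)$ be the Gaussian average of $P(t)f$ over $z_1,\dots,z_m$. Properties 2 and 3 and the Gaussian Poincaré inequality give
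$$c_m\gamma\,t^{2m+1}\|\nabla u\|^2\le e^{Kt}g_t(f),\qquad \|P(t)f-u\|^2\le\sum_{j\ge1}\|w_j(t)\|^2\le Kt^{1-2m}g_t(f).$$

Let $\ell>\liminf t^{-2m-1}\lambda_k(g_t)$. Along a sequence $t\to0$ there are $k$-dimensional spaces of mean-zero $C_b^\infty$ functions on whose unit spheres $g_t\le\ell t^{2m+1}$. On these spheres $u$ has mean zero, $\|u\|\to1$ uniformly, and $c_m\gamma\|\nabla u\|^2\le\ell e^{Kt}$. The map $f\mapsto u$ is linear, so $c_m\gamma\nu_k\le\ell$. This matches the upper bound. ∎

## References

1. F. Achleitner, A. Arnold, E. A. Carlen, *The hypocoercivity index for the short time behavior of linear time-invariant ODE systems*, arXiv:2109.10784.
2. F. Achleitner, A. Arnold, V. Mehrmann, E. A. Nigsch, *Hypocoercivity in Hilbert spaces*, arXiv:2307.08280.
3. F. Achleitner, A. Arnold, V. Mehrmann, E. A. Nigsch, *Long- and short-time behavior of hypocoercive evolution equations via modal decompositions*, arXiv:2501.15879.
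4. A. Arnold, S. Egger, V. Mehrmann, E. A. Nigsch, *Connection of hypocoercivity and hypocontractivity via the Cayley transform*, arXiv:2601.09656.
5. A. Arnold, C. Schmeiser, B. Signorello, *Propagator norm and sharp decay estimates for Fokker–Planck equations with linear drift*, Commun. Math. Sci. 20 (2022).
6. D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.
7. N. Burq, M. Zworski, *Geometric control in the presence of a black box*, J. Amer. Math. Soc. 17 (2004).
8. J. Dolbeault, C. Mouhot, C. Schmeiser, *Hypocoercivity for linear kinetic equations conserving mass*, Trans. Amer. Math. Soc. 367 (2015).
9. S. Gadat, L. Miclo, *Spectral decompositions and $L^2$-operator norms of toy hypocoercive semi-groups*, Kinet. Relat. Models 6 (2013).
10. B. Helffer, F. Nier, *Hypoelliptic Estimates and Spectral Theory for Fokker–Planck Operators and Witten Laplacians*, Lecture Notes in Math. 1862, Springer, 2005.
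11. F. Hérau, *Short and long time behavior of the Fokker–Planck equation in a confining potential and applications*, J. Funct. Anal. 244 (2007).
12. L. Miller, *Controllability cost of conservative systems: resolvent condition and transmutation*, J. Funct. Anal. 218 (2005).
13. P. Monmarché, *Generalized $\Gamma$ calculus and application to interacting particles on a graph*, Potential Anal. 50 (2019).
14. M. Roschkowski, H. Gernandt, *Long- and short-time behavior of hypocoercive evolution equations with higher index via modal decompositions*, arXiv:2512.07617.
15. M. Roschkowski, H. Gernandt, *A toolbox for quantitative rate comparisons of the long- and short-time decay of degenerately dissipative systems*, arXiv:2612.15865.
16. T. I. Seidman, *How violent are fast controls?*, Math. Control Signals Systems 1 (1988).
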